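# Bruhat intervals above an atom, read off from two-letter subwords

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tenner classified and counted the intervals above an atom of the symmetric group that are lattices, modular, distributive or Boolean. We give a short proof of her Bruhat order classification. It rests on one observation: if $[s,w]$ is a lattice, then every letter of a reduced word for $w$ is needed to form some subword $st$ or $ts$. The argument treats all four properties at once, applies to any reduced word, and works in every Coxeter group. We also prove her enumerations, her theorem that modular Bruhat intervals are Boolean, and her weak order results.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with Bruhat order $\le$ and right weak order $\le_R$. A *neighbour* of $s\in S$ is a generator that does not commute with $s$. Subwords need not be consecutive. We write $F_i$ for the Fibonacci numbers, with $F_{-1}=1$, $F_0=0$, $F_1=1$, and $C_i$ for the Catalan numbers.

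### Tenner's theorem

In $\mathfrak S_n$, with $n\ge3$ and generators $s_1,\dots,s_{n-1}$, put $s=s_k$. Put $a=s_{k-1}$ and $b=s_{k+1}$ when these exist. Consider two types of word.

* **Type I:** $x\,s\,y$, where neither $x$ nor $y$ contains $s$ or a repeated letter, and only $a$ and $b$ may occur in both.
* **Type II:** $x\,sabs\,y$, where $xy$ has no repeated letter and contains none of $a,s,b$.

**Theorem 1** (Tenner [10, §5]).

**(a)** *The Bruhat interval $[s_k,w]$ is Boolean, equivalently distributive, equivalently modular, if and only if $w$ has a reduced word of type I. It is a non-Boolean lattice if and only if $w$ has a reduced word of type II.*

**(b)** *For $k\in\{1,n-1\}$, exactly $4F_{2n-4}$ of these intervals are lattices, all of them Boolean. For $1<k<n-1$, exactly $16F_{2k-2}F_{2(n-k)-2}$ are Boolean, and exactly $17F_{2k-2}F_{2(n-k)-2}$ are lattices.*

**(c)** *All $n!/2$ weak order intervals $[s_k,w]_R$ are lattices. Such an interval is modular, equivalently distributive, if and only if $s_kw$ is fully commutative. There are $C_n-C_{n-1}$ of these. It is Boolean if and only if $s_kw$ is a product of commuting generators. There are $F_{k+1}F_{n-k+1}$ of these.*

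Tenner writes the number of non-Boolean lattices in (b) as $F_{2n-5}-F_{2k-3}F_{2(n-k)-3}$. This agrees with the above, because $F_{i+j+1}=F_iF_j+F_{i+1}F_{j+1}$.

### Previous work

The only proof of (a) and (b) that I know is Tenner's. It has two stages.

1. For Boolean intervals, repeated braid moves bring a reduced word to a form with a single $s$ [10, Theorem 5.1]. As she points out, this relies on all Coxeter exponents being $2$ or $3$. The converse is stated as evident.
2. For lattices, she locates 2-crowns (copies of the Bruhat order of $\mathfrak S_3$) in several configurations of repeated letters. For the converse she reduces to the Boolean case, using a product decomposition that reindexes the generators [10, Lemma 5.4 and Theorem 5.5].

There is also a general criterion. By an unpublished theorem of Dyer, a Bruhat interval is a lattice exactly when it contains no 2-crown (see [6, Theorem 2.1]). Proofs through toric geometry were given by Gorsky, Kim and Sherman-Bennett for $\mathfrak S_n$ [7], and by Bossinger, Gorsky and Simental for finite Weyl groups [5]. Gao and Gui [6] showed that every lattice Bruhat interval is the face lattice of a polytope. These deeper theorems still leave one to decide which $[s,w]$ contain a 2-crown, and we do not use them.

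### What is new

We prove the following theorem directly. Theorem 1(a) is a special case.

**Theorem 2.** *Let $(W,S)$ be any Coxeter system, let $s\in S$, and let $Q$ be any reduced word for an element $w\ge s$. Cut $Q$ at its first and last $s$:*
$$Q=x\,s\,m\,s\,y,\qquad\text{or } Q=x\,s\,y\text{ with } m\text{ empty if } s\text{ occurs once.}$$
*Then $[s,w]$ is a lattice if and only if*

> $(*)$ *$m$ does not contain $s$, and any letter repeated in $xmy$ is a neighbour of $s$ that occurs exactly twice, once in $x$ and once in $y$.*

*Suppose $(*)$ holds, and let $d$ be the number of neighbours of $s$ in $m$. Then $[s,w]$ is the product of a Boolean lattice and the lattice of rectangles*
$$\mathcal R_d=\{E\times T:\ E\subseteq\{1,2\},\ T\subseteq\{1,\dots,d\}\},$$
*ordered by inclusion. It is Boolean if $d\le1$, and it is not modular if $d\ge2$.*

The proof consists of computing the atoms below each element. It uses no braid moves and no forbidden subintervals, and it needs no separate argument for the Boolean case. The theorem also answers Tenner's question about other Coxeter groups [10, Question 6.6] for Bruhat intervals above an atom.

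Sections 2 and 3 prove Theorem 2, and Section 4 deduces Theorem 1(a) and (b). Section 5 covers Tenner's remaining interval theorems, including Theorem 1(c). Its methods are classical and are credited there. No result of [10] is used.

## 2. Two standard lemmas

We use the following textbook facts [4, Chapters 1 and 2].

* Every word has a reduced subword with the same product. All reduced words of an element use the same set of letters.
* *Subword property.* The elements $\le w$ are the products of the subwords of any one reduced word for $w$.
* Bruhat intervals are finite and graded by length.
* *Diamond property* [4, Lemma 2.7.3]. An interval of length two has exactly two middle elements.

Both lemmas below are well known. The first describes the Demazure product (see [8, §3]). The argument for the second appears, for example, in [6, §3].

**Lemma 3.** *For every word $R$ there is an element $\delta(R)$ such that the products of the subwords of $R$ are exactly the elements $\le\delta(R)$.*

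*Proof.* By induction on the length of $R$, it suffices to show that $[e,u]\cup[e,u]t$ is a lower interval for all $u\in W$ and $t\in S$. If $ut>u$, it equals $[e,ut]$ by the subword property. If $ut<u$, the first case gives $[e,u]=[e,ut]\cup[e,ut]t$. This set is stable under right multiplication by $t$, so the union in question is $[e,u]$. ∎

Thus $\delta(R)$ is the product of a reduced subword of $R$, and passing to a subword can only lower $\delta$. If $R$ is reduced, then $\delta(R)$ is its product.

**Lemma 4.** *If a Bruhat interval is a lattice, then each of its elements is the join of the atoms below it.*

*Proof.* By the diamond property, an element of rank at least two in the interval covers two distinct elements of the interval. It is therefore their join. Induct on the rank. ∎

## 3. Proof of Theorem 2

For $v\ge s$, let $\operatorname{At}(v)$ be the set of atoms of $[s,v]$. For a word $R$ containing $s$, let $A(R)$ be the set of products of its subwords of the form $st$ or $ts$, with $t\in S\setminus\{s\}$.

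The elements covering $s$ are exactly the elements $st$ and $ts$ with $t\ne s$. The only coincidences among them are $st=ts$ for non-neighbours $t$. Such an element is $\le\delta(R)$ exactly when one of its reduced words is a subword of $R$. Hence
$$\operatorname{At}(\delta(R))=A(R).\tag{1}$$

### Necessity of $(*)$

Suppose that $[s,w]$ is a lattice. Then no proper subword $R$ of $Q$ containing $s$ has $A(R)=A(Q)$. Otherwise $\delta(R)<w$ would lie above every atom, by (1), contrary to Lemma 4.

Deleting a copy of $s$ from $m$ would not change $A(Q)$, so there is no such copy.

A copy of a letter $t\ne s$ contributes $ts$ to $A(Q)$ if it lies in $x$, contributes $st$ if it lies in $y$, and contributes both if it lies in $m$. So of any two copies of $t$, one can be deleted without changing $A(Q)$, unless one lies in $x$, the other lies in $y$, and $st\ne ts$. This is $(*)$.

### Sufficiency, and the shape of the interval

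Assume $(*)$. Let $D$ be the set of neighbours of $s$ in $m$, and call the remaining positions of $xmy$ *free*.

A free position contributes a single atom. It contributes that same atom to every subword that retains the position and some copy of $s$. By $(*)$, these atoms differ from each other and from the $2d$ atoms $st,ts$ with $t\in D$. Identify each free position with its atom. For $t\in D$, write $(1,t)$ for $st$ and $(2,t)$ for $ts$.

Number the one or two copies of $s$ from left to right. A subword $R$ of $Q$ containing $s$ is given by a set $P$ of free positions, a nonempty set $E$ of copies of $s$, and a set $T\subseteq D$. In this notation,
$$A(R)=P\sqcup(E\times T).\tag{2}$$
The elements of $[s,w]$ are exactly the $\delta(R)$ for these subwords. By (1) and (2), $\operatorname{At}$ is therefore an order-preserving map from $[s,w]$ onto
$$\{\text{sets of free positions}\}\times\mathcal R_d .$$

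To see that it is an isomorphism, suppose $\operatorname{At}(v)\subseteq\operatorname{At}(v')$. Choose reduced subwords $R=(P,E,T)$ and $R'=(P',E',T')$ of $Q$ for $v$ and $v'$. By (2), $P\subseteq P'$ and $T\subseteq T'$.

* If $T\ne\varnothing$, then (2) also gives $E\subseteq E'$.
* If $T=\varnothing$, then every letter that $R$ takes from $m$ commutes with $s$. Being reduced, $R$ uses just one copy of $s$. We may take that copy to lie in $E'$ without changing $v$.

In both cases $R$ is a subword of $R'$, so $v\le v'$, as required.

Finally, $\mathcal R_d$ has a top element and is closed under intersection, so it is a lattice. If $d\le1$, every subset of $\{1,2\}\times\{1,\dots,d\}$ is a rectangle, so $\mathcal R_d$ is Boolean. If $d\ge2$, the join of the atoms $\{(1,1)\}$ and $\{(2,2)\}$ is $\{1,2\}\times\{1,2\}$, which covers neither of them. This cannot happen in a modular lattice. ∎

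**Examples.** In type $B_2$, the interval $[s,sts]$ has $d=1$ and is Boolean. This is Tenner's example of a Boolean interval that escapes her criterion [10, Example 5.2]. In type $D_4$, let $s$ be the central node, with neighbours $p,q,r$. Then $[s,spqrs]\cong\mathcal R_3$, the face lattice of a triangular prism.

## 4. The symmetric group

### Proof of Theorem 1(a)

Words of types I and II satisfy $(*)$, with $d=0$ and $d=2$ respectively. By Theorem 2, it remains to rewrite any reduced word satisfying $(*)$ as a reduced word of one of these types.

If $s$ occurs once, the word already has type I. Otherwise $m$ contains $a$ or $b$, since the word is reduced. Generators of index below $k$ commute with those of index above $k$. So commutations turn $m$ into $m'zm''$, where $z\in\{a,b,ab\}$ and the letters of $m'$ and $m''$ commute with $s$. Thus
$$w=(xm')\,szs\,(m''y).$$
If $z=ab$, this word has type II. If $z$ is a single letter, replacing $szs$ by $zsz$ gives a word of type I. ∎

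### Proof of Theorem 1(b)

*Every word $Q$ of type I or II is reduced.* Formula (2) used only $(*)$, and it shows that $A(R)\ne A(Q)$ for every proper subword $R$ containing $s$. By (1), a reduced subword for $\delta(Q)$ must then be all of $Q$. So we have to count the distinct products of words of each type.

*Profiles.* The *profile* of a word is the list of its restrictions to the alphabets $\{s_i,s_{i+1}\}$, for $1\le i\le n-2$. Any list of words in these alphabets that agree on the multiplicity of each letter is a profile: insert the copies of $s_1,s_2,\dots$ in turn. Words with equal profiles have equal products: commute the first letter of one word to the front of the other, and induct.

Conversely, for a word of type I or a word without repeated letters, the product determines the profile. Indeed, such a word is reduced, so its product determines which letters occur and, for neighbours $p,q$, whether $pq$ is a subword. In type I this gives all multiplicities, since a neighbour $t$ of $s$ occurs twice exactly when both $st$ and $ts$ are subwords. A restriction involving two different letters has one of the forms $pq$, $qp$, $ppq$, $pqp$, $qpp$. Given the multiplicities, these are distinguished by their two-letter subwords. So we may count profiles.

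*Words without repeats.* Consider such words in $r$ consecutive generators. Let $g_r$ count the profiles that use a specified end generator, and $h_r$ those that do not, with $(g_0,h_0)=(0,1)$. Two neighbours that are both present can be ordered in two ways, so
$$g_r=2g_{r-1}+h_{r-1},\qquad h_r=g_{r-1}+h_{r-1}.$$
Hence $g_r=F_{2r}$ and $h_r=F_{2r-1}$.

*Type I.* The two sides of $s$ in the Coxeter diagram have $k-1$ and $n-k-1$ generators, and they contribute independently to the profile. An empty side contributes a factor $1$.

On a side with $r\ge1$ generators, the neighbour of $s$ is absent, before $s$, after $s$, or both before and after. The next generator, if present, then has respectively $1,2,2,3$ possible positions relative to the copies of that neighbour. So this side contributes
$$4h_{r-1}+(1+2+2+3)g_{r-1}=4g_r=4F_{2r}.$$
This gives the stated numbers of Boolean intervals.

*Type II.* Here $1<k<n-1$. The letters of $x$ and $y$ commute with $s$, so $w=scs$ with $c=x\,ab\,y$. The elements $c$ that arise are all the products of distinct generators that use $a$ and $b$ but not $s$, since commutations make $a$ and $b$ adjacent in any such product. The map $c\mapsto scs$ is injective. So there are $g_{k-1}g_{n-k-1}=F_{2k-2}F_{2(n-k)-2}$ non-Boolean lattices. ∎

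## 5. Tenner's remaining interval theorems

### Modular Bruhat intervals

Tenner derives the next theorem from three results: Jantzen's classification of intervals of length three, Björner's theorem that open Bruhat intervals are face posets of regular CW spheres, and a criterion of Stanley for Boolean lattices. The diamond property alone is enough. The underlying lattice theory is classical (compare [3]), and we give a direct argument.

**Theorem 5** ([10, Theorem 4.2]). *In any Coxeter group, a Bruhat interval is a modular lattice if and only if it is Boolean.*

*Proof.* Boolean lattices are modular. Conversely, take a modular interval, and write $\operatorname{At}(z)$ for the set of its atoms below $z$. Modularity is used only through the fact that $z\vee p$ covers $z$ for every atom $p\not\le z$. We claim that, for such $p$,
$$\operatorname{At}(z\vee p)=\operatorname{At}(z)\cup\{p\}.$$

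Induct on the rank of $z$. The claim is clear for the bottom element. Otherwise choose $z'$ in the interval covered by $z$. The diamond $[z',z\vee p]$ has exactly one middle element other than $z$. For every atom $q\le z\vee p$ with $q\not\le z$, the join $z'\vee q$ is that element. This applies to $p$ too, so $q\le z'\vee p$. By induction $q=p$, which proves the claim.

Adding atoms one at a time, we get $\operatorname{At}(\bigvee P)=P$ for every set $P$ of atoms. Lemma 4 gives $\bigvee\operatorname{At}(z)=z$. So $\operatorname{At}$ and $\bigvee$ are mutually inverse order-preserving maps between the interval and the lattice of all sets of atoms. ∎

### The weak order

We include this part for completeness. The heap argument is Stembridge's [9]. The count of $321$-avoiding permutations with a given descent, through peaks of Dyck paths, is a case of a theorem of Barnabei, Bonetti, Elizalde and Silimbani [1, Theorem 5.1].

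An element is *fully commutative* if its reduced words are all related by commutations. We use three textbook facts [4, Chapter 3]:

* weak order intervals are lattices;
* $[u,w]_R\cong[e,u^{-1}w]_R$;
* any two reduced words of an element are related by commutations and braid moves.

**Proof of Theorem 1(c).** *Classification.* We classify $[e,v]_R$ in any Coxeter group, which also gives [10, Corollary 4.4].

If $v$ is not fully commutative, some reduced word for $v$ admits a braid move. Then $[e,v]_R$ has a subinterval isomorphic to the weak order of a dihedral group of order at least $6$. There the join of the two atoms covers neither of them, so $[e,v]_R$ is not modular.

If $v$ is fully commutative, fix a reduced word $t_1\cdots t_\ell$. Let $H$ be the partial order on its positions generated by $i\prec j$ whenever $i<j$ and $t_i,t_j$ are equal or neighbours. The reduced words of $v$ correspond to the linear extensions of $H$. So multiplying out an order ideal gives an order-preserving map from the ideals of $H$ onto $[e,v]_R$.

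Each element of $[e,v]_R$ is fully commutative. Its letter multiplicities are therefore well defined, and they weakly increase along $\le_R$. They determine the ideal, because equal letters form a chain in $H$. The map is thus an isomorphism. So $[e,v]_R$ is distributive. It is Boolean exactly when $H$ is an antichain, that is, when $v$ is a product of commuting generators.

*Enumeration.* In $\mathfrak S_n$, the map $w\mapsto\pi=(s_kw)^{-1}$ is a bijection from the elements $w\ge_R s_k$ to the $n!/2$ permutations with $\pi(k)<\pi(k+1)$. Both conditions in the classification are invariant under inversion.

Boolean intervals correspond to sets of pairwise commuting generators that omit $s_k$. A path with $r$ vertices has $F_{r+2}$ independent sets, so there are $F_{k+1}F_{n-k+1}$ such sets.

The fully commutative permutations are the $321$-avoiding ones [2, Theorem 2.1]. The Robinson–Schensted correspondence matches these with pairs of standard tableaux of equal shape having at most two rows. Moreover, $\pi(k)>\pi(k+1)$ exactly when the recording tableau has $k$ in its first row and $k+1$ in its second.

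Encode a tableau as a path whose $i$th step is up or down according as $i$ lies in the first or second row. Follow the path of the recording tableau by the mirror image of the path of the insertion tableau. This is a bijection onto the $C_n$ Dyck paths with $2n$ steps. A descent at $k$ corresponds to an up step followed by a down step in positions $k,k+1$. Deleting these two steps is a bijection onto the $C_{n-1}$ Dyck paths with $2n-2$ steps. Hence $C_n-C_{n-1}$ fully commutative permutations have $\pi(k)<\pi(k+1)$. ∎
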